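\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem-non}{Main Theorem}
\newtheorem*{question-non}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\hol}{\mathcal O}
\newcommand{\sM}{\mathcal M}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\numberwithin{equation}{section}

\begin{document}
\title[Rigid Calabi--Yau Manifolds]{Markov's Cubic, Fermat Curves and Rigid Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

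\begin{abstract}
Every elliptic curve over $\QQ$ occurs in the cohomology of a rigid, simply connected Calabi--Yau manifold. So does every product of abelian covers of the line with rational branch points. First we use the automorphisms of a quotient of Markov's cubic to place an arbitrary set of rational points inside a rigid normal crossing configuration. Then we turn this configuration into a Calabi--Yau orbifold and construct a toric crepant resolution which is still rigid.
\end{abstract}

\maketitle

\section*{Introduction}

Rigid manifolds are the isolated points of moduli theory. Bauer and Catanese studied them systematically in \cite{BC18}. Bauer and Gleissner \cite{BG20} then realized the last missing Kodaira dimension, by resolving quotients of products of the Fermat cubic and the Klein quartic.

Once existence is settled, one wants to know how varied rigid manifolds can be. This is an arithmetic problem, since a rigid projective manifold is defined over a number field. In general type, Belyi's theorem provides a large supply: for instance, the absolute Galois group acts faithfully on Beauville surfaces \cite{GJ15}. Calabi--Yau manifolds are much harder to make rigid. They are simply connected, so moduli cannot be removed by a free group action. They are also unobstructed, which rules out constructions that impose arbitrary incidence conditions.

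Two classical rigid Calabi--Yau threefolds come again from the Fermat cubic and the Klein quartic \cite{Bea83, RY87}. A well known problem asks which newforms of weight four arise from rigid Calabi--Yau threefolds, see \cite[Section 5]{Yui13}. We consider its counterpart for curves.

\begin{question-non}
Which curves occur in the cohomology of rigid Calabi--Yau manifolds?
\end{question-non}

In dimension three no curve of positive genus does, because $h^{1,0}=h^{2,1}=0$. Cynk and Hulek \cite{CH07} constructed rigid Calabi--Yau manifolds in all higher dimensions, and in one of their fivefolds the elliptic curve with $j=1728$ occurs. Arbitrary elliptic curves occur in \cite{CH07} too, and cyclic covers of the line govern the families of \cite{SXZ13}. There, however, the moduli of the curve become moduli of the Calabi--Yau manifold. We show that curves with any number of moduli can be placed in a Calabi--Yau manifold which has none.

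\begin{theorem-non}
Let $Z=C_1\times\dots\times C_s$, where each smooth projective curve $C_i$ is an abelian Galois cover of $\PP^1$ with all branch points in $\PP^1(\QQ)$. Then there are a simply connected projective manifold $X$ and an integer $k$ such that
\begin{enumerate}
\item $K_X$ is trivial and $H^0(X,\Omega^p_X)=0$ for $0<p<\dim X$;
\item $H^1(X,\Theta_X)=0$;
\item for every $i$, the Hodge structure $H^i(Z,\QQ)(-k)$ is a direct summand of $H^{i+2k}(X,\QQ)$.
\end{enumerate}
\end{theorem-non}

It follows that \emph{every elliptic curve over $\QQ$} occurs in a rigid Calabi--Yau manifold, and so does a Zariski dense set of hyperelliptic curves of each genus (Corollary \ref{cor}). We know of no earlier construction giving infinitely many isogeny classes of elliptic curves. We do not answer the Question completely: whether every curve over $\overline{\QQ}$ occurs remains open.

The rational numbers enter through the cubic surface
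\[
(x_1+x_2+x_3)^2=x_1x_2x_3 .
\]
It has a $D_4$ singularity, and its automorphisms act on an exceptional curve by integer translations. The images of one line are rigid curves which meet the exceptional curve at all the integers. We prove that they can be put in general position without moving these points.

Several tools are borrowed. For the dynamics on cubic surfaces see \cite{CL09}, and for blowups of anticanonical cycles see \cite{GHK15}. Excluding tangencies by heights is an idea from the theory of unlikely intersections, cf.\ \cite{ASZ17}. Cyclic covers with crepant resolutions appear in \cite{CH07, SXZ13}, and unimodular triangulations are used to construct Calabi--Yau manifolds in \cite{Sin25}. Our auxiliary projective bundles are modelled on the inductive structure of Fermat varieties \cite{SK79}. The plan of first finding a rigid singular variety and then a toric resolution without new deformations is that of \cite{BG20}.

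The first section introduces rigid triples, the logarithmic objects from which $X$ is built. The second studies the cubic surface. The third constructs a rigid triple containing a given Fermat curve. The last section passes from rigid triples to Calabi--Yau manifolds and completes the proof.

\section{Rigid Calabi--Yau manifolds and rigid triples}

We work over $\CC$ and write snc for simple normal crossing.

\begin{definition} \
\begin{enumerate}
\item A \emph{Calabi--Yau manifold} is a simply connected projective manifold $X$ of dimension $N\geq 3$ with trivial canonical bundle and $H^0(X,\Omega_X^p)=0$ for $0<p<N$.
\item It is \emph{rigid} if $H^1(X,\Theta_X)\simeq H^{N-1,1}(X)$ vanishes.
\item A curve $C$ \emph{occurs} in $X$ if $H^1(C,\QQ)(-k)$ is a direct summand of the Hodge structure $H^{2k+1}(X,\QQ)$ for some $k$.
\end{enumerate}
\end{definition}

If $C$ occurs in $X$, then its Jacobian is isogenous to a subtorus of an intermediate Jacobian of $X$. From the Main Theorem we shall deduce:

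\begin{corollary}\label{cor}
Each of the following curves occurs in a rigid Calabi--Yau manifold:
\begin{enumerate}
\item every hyperelliptic curve $y^2=\prod_i(x-\alpha_i)$ with distinct $\alpha_i\in\QQ$;
\item every elliptic curve with rational $j$-invariant.
\end{enumerate}
\end{corollary}

\begin{rem}
The dimension of our manifolds is large and depends on the curve. No uniform bound can exist if, as is conjectured, Calabi--Yau manifolds of a fixed dimension have only finitely many deformation types.
\end{rem}

\begin{definition}
Let $W$ be a smooth projective rational variety and $B+D$ an snc divisor on it, with irreducible components $B_i$ of $B$ and $D_k$ of $D$. We call $(W,B,D)$ a \emph{rigid triple} if
\begin{itemize}
\item[(R1)] $K_W+B\sim 0$;
\item[(R2)] $\sum a_iB_i\sim\sum b_kD_k$ for some positive integers $a_i,b_k$;
\item[(R3)] $W\setminus(B\cup D)$ is affine;
\item[(R4)] $H^1\big(W,\Theta_W(-\log(B+D))\big)=0$.
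\end{itemize}
An \emph{inner stratum} is a connected component of an intersection of some of the $D_k$.
\end{definition}

By K\"unneth's formula a product of rigid triples is a rigid triple. Products of inner strata are inner strata.

For an snc divisor $R$ on a projective manifold $Y$ put
\[
T^{p,q}(Y,R):=H^q\big(Y,\textstyle\bigwedge^p\Theta_Y(-\log R)\big).
\]

\begin{lemma}\label{blowup}
Let $\beta\colon\tilde Y\to Y$ be the blowup of an intersection of components of $R$. Let $Q$ be the exceptional divisor and $\tilde R$ the reduced preimage of $R$.
\begin{enumerate}
\item $T^{p,q}(\tilde Y,\tilde R)\simeq T^{p,q}(Y,R)$.
\item If the centre has codimension two, then also $T^{p,q}(\tilde Y,\tilde R-Q)\simeq T^{p,q}(Y,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We have $\Theta_{\tilde Y}(-\log\tilde R)=\beta^*\Theta_Y(-\log R)$ and $R\beta_*\hol_{\tilde Y}=\hol_Y$.

2) Put $R'=\tilde R-Q$. The quotient of $\bigwedge^p\Theta_{\tilde Y}(-\log R')$ by $\bigwedge^p\Theta_{\tilde Y}(-\log\tilde R)$ is
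\[
\textstyle\bigwedge^{p-1}\Theta_Q(-\log R'|_Q)\otimes\hol_Q(Q).
\]
The divisor $R'$ meets the $\PP^1$-bundle $Q$ in two disjoint sections and in divisors pulled back from the centre. Hence the first factor is trivial on the fibres. The second has degree $-1$ on them, so the quotient has no cohomology.
\end{proof}

\begin{lemma}\label{bott}
Let $H\subset\PP^{l-2}$ be a union of $l\geq 3$ hyperplanes in general position, and let $1\leq j\leq l-1$. Then $H^q\big(\PP^{l-2},\Omega^p(\log H)(-j)\big)$ has dimension one for $(p,q)=(l-1-j,j-1)$ and vanishes otherwise. In particular $T^{p,q}(\PP^{l-2},H)=0$ for $(p,q)\neq(0,0)$.
\end{lemma}

\begin{proof}
It is well known that $\Omega^1(\log H)\simeq\Theta(-1)$, see \cite{DK93}. Thus the sheaf in question is $\Omega^{l-2-p}(l-1-p-j)$, and Bott's formula applies. The last claim is the case $j=1$, since $K+H$ has degree one.
\end{proof}

\section{The cubic surface and its lines}

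\noindent{\bf The minimal resolution}

Consider the affine surface
\[
M=\{(x_1+x_2+x_3)^2=x_1x_2x_3\}\subset\CC^3 .
\]
It is the quotient of Markov's cubic $a^2+b^2+c^2=abc$ by the even sign changes. The origin is its only singular point.

On $\PP^2$ take coordinates $u_1,u_2,u_3$ and put $\ell=u_1+u_2+u_3$. For each $i$, blow up the point $\{u_i=\ell=0\}$, with exceptional curve $E_i$. Then blow up the point where $E_i$ meets the strict transform of $\{u_i=0\}$, with exceptional curve $L_i$. On the resulting surface $S_0$, let $A_i$ and $E_0$ be the strict transforms of $\{u_i=0\}$ and $\{\ell=0\}$.

The cycle $A=A_1+A_2+A_3$ is anticanonical. The curves $E_0,\dots,E_3$ form a $D_4$ configuration of $(-2)$-curves in $U:=S_0\setminus A$. Each $L_i$ is a $(-1)$-curve which meets $E_i$ and $A_i$ once. The functions $x_i=u_i\ell^2/(u_1u_2u_3)$ satisfy the equation of $M$, and
\begin{equation}\label{divx}
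\divi(x_1)=2L_1+2E_1+2E_0+E_2+E_3-A_2-A_3,
\end{equation}
with symmetric formulas for $x_2$ and $x_3$. Hence $(x_1,x_2,x_3)\colon U\to M$ is proper and birational, and it contracts exactly the $E_i$. It is the minimal resolution, so automorphisms of $M$ lift to $U$. We identify $U\setminus\bigcup E_i$ with $M^\circ:=M\setminus\{0\}$.

For $\{i,j,k\}=\{1,2,3\}$, the Vieta involution $\sigma_i$ of $M$ fixes $x_j,x_k$ and maps
\[
x_i\mapsto x_jx_k-2x_j-2x_k-x_i=(x_j+x_k)^2/x_i .
\]
On $\PP^2$ it is the map $u_i\mapsto(u_j+u_k)^2/u_i$. Put $G=\langle\sigma_1,\sigma_2,\sigma_3\rangle$. By a \emph{line} we mean a curve $g(L_i\cap U)$ with $g\in G$, or its image in $M$. Every line in $M$ passes through the origin. We write $L=L_1\cap U$; in $M$ this is the set $\{x_1=0\}$.

The function $e=u_1/\ell$ restricts to a coordinate on $E_1\simeq\PP^1$. It vanishes at $E_1\cap L$ and has its pole at $E_1\cap E_0$.

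\begin{lemma}\label{action} \
\begin{enumerate}
\item The group $G$ preserves each $E_i$. It acts on $E_1$ through the group of all maps $e\mapsto\pm e+k$ with $k\in\ZZ$.
\item For all $g\in G$, the divisors $g(L)$ and $L$ are linearly equivalent on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We compute
\[
\sigma_1^*e=1-e,\qquad \sigma_2^*e=\frac{u_2}{u_1+u_3}\,e,\qquad \sigma_3^*e=\frac{u_3}{u_1+u_2}\,e .
\]
These restrict to $1-e$, $-e$ and $-e$ on $E_1$. Since $e$ has poles along $E_0,E_2,E_3$, every $\sigma_i$ preserves $E_1$ and acts on it as stated. By symmetry $E_2$ and $E_3$ are preserved too, and hence so is $E_0$.

2) The involutions $\sigma_2,\sigma_3$ preserve $L$. Moreover $\sigma_1^*x_1/x_1=\big((u_2+u_3)/u_1\big)^2$. By \eqref{divx} and 1), the divisor of $(u_2+u_3)/u_1$ on $U$ is $\sigma_1(L)-L$. So $G$ fixes the class of $L$.
\end{proof}

Thus $g(L)$ meets $\bigcup E_i$ only at the integer point $g(0)\in E_1$, and it does so transversally.

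\medskip
\noindent{\bf Lines in general position}

Let $G_0\subset G$ be the kernel of the action on $E_1$. It contains $\tau:=\sigma_3\sigma_2$, which preserves $x_1$ and fixes $L$ pointwise. For $\lambda\in\CC^*\setminus\{\pm1\}$, the fibre $\{x_1=\lambda+2+\lambda^{-1}\}$ of $M$ is identified with $\CC^*$ by
\begin{equation}\label{param}
x_2=\frac{x_1}{x_1-4}\Big(t+2+\frac1t\Big),\qquad x_3=\frac{x_1}{x_1-4}\Big(\lambda t+2+\frac1{\lambda t}\Big).
\end{equation}
So $(\lambda,t)$ are coordinates on an \'etale double cover of $M\cap\{x_1\neq0,4\}$. Here $\sigma_3$ acts by $t\mapsto 1/t$ and $\sigma_2$ by $t\mapsto 1/(\lambda^2t)$. Therefore
\[
\tau(\lambda,t)=(\lambda,\lambda^2t).
\]
In particular, at every periodic point of $\tau$ the value of $x_1$ lies in the real interval $[0,4]$.

\begin{lemma}\label{avoid}
Let $\Sigma\subset M^\circ$ be finite and let $k\in\ZZ$. There is $g\in G$ with $g(0)=k$ and $g(L)\cap\Sigma=\emptyset$.
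\end{lemma}

\begin{proof}
After moving $\Sigma$ by an element of $G$ we may assume $k=0$. Write $\Sigma=\{P_1,\dots,P_s\}$, and suppose that $h(\Sigma)$ meets $L$ for every $h\in G_0$. Consider the Zariski closure of the $G_0$-orbit of $(P_1,\dots,P_s)$ in $M^s$, and choose an irreducible component through this point. For some $i$, the $i$-th projection maps the whole component into $L$. The stabilizer $G_1$ of the component has finite index in $G_0$, and $P:=P_i$ satisfies $G_1P\subset L$.

We claim that $x_1(gP)\in[0,4]$ for all $g\in G$. Some power $g^{-1}\tau^mg$ with $m>0$ lies in $G_1$. So the $\tau^m$-orbit of $gP$ is contained in $g(L)$. If $x_1(gP)\neq0$, then $x_1$ is not constant on $g(L)$. The orbit lies in one fibre of $x_1$, so it is finite and $gP$ is periodic. This proves the claim.

Now $P=(0,p,-p)$ with $p\neq0$, and
\[
x_1(\sigma_1P)=-p^2,\qquad x_1(\sigma_1\sigma_2\sigma_1P)=-p^2(p+2)^2 .
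\]
The first number lies in $[0,4]$ only if $p$ is purely imaginary. Then the second is not real, a contradiction.
\end{proof}

\begin{proposition}\label{moving}
Let $\Delta$ be a finite union of lines and let $k\in\ZZ$. There is $g\in G$ with $g(0)=k$ such that, in $M^\circ$, the line $g(L)$ meets $\Delta$ only at smooth points of $\Delta$ and transversally.
\end{proposition}

\begin{proof}
There are infinitely many lines $g(L)$. After moving $\Delta$ and $k$ by an element of $G$, we may therefore assume $L\not\subset\Delta$. Then $x_1$ is nonconstant on every component of $\Delta$. Let $\Sigma\subset M^\circ$ be the finite set consisting of
\begin{itemize}
\item the singular points of $\Delta$ and the critical points of $x_1|_\Delta$,
\item the points of $\Delta$ with $x_1\in\{0,4\}$,
\item one point of $L$.
\end{itemize}
By Lemma \ref{avoid} there is a line $\Gamma=g(L)$ with $g(0)=k$ which avoids $\Sigma$. In particular $\Gamma\neq L$, so $x_1$ is nonconstant on $\Gamma$. We show that $\tau^n(\Gamma)$ works whenever $n$ is large and divisible by the periods of the periodic points in $\Sigma$.

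A periodic point of $\Sigma$ is fixed by $\tau^n$, so it does not lie on $\tau^n(\Gamma)$. For any other $P\in\Sigma$, the points $\tau^{-n}P$ are distinct and lie in one fibre of $x_1$. Only finitely many of them lie on $\Gamma$. Hence $\tau^n(\Gamma)\cap\Sigma=\emptyset$.

Suppose that $\tau^n(\Gamma)$ and $\Delta$ have the same tangent at some $P\in M^\circ\setminus\Sigma$. In the coordinates \eqref{param}, the curve $\Delta$ near $P$ and the curve $\Gamma$ near $\tau^{-n}P$ are then graphs of functions $t(\lambda)$ and $t'(\lambda)$. We obtain a point of the algebraic curve
\[
\{(\lambda,t,t')\mid(\lambda,t)\in\Delta,\ (\lambda,t')\in\Gamma\}
\]
at which the rational functions $f=t/t'$ and $\rho=d\log f/d\log\lambda$ satisfy
\[
f=\lambda^{2n},\qquad\rho=2n .
\]
This curve and these functions are defined over $\overline{\QQ}$ and do not depend on $n$. A component on which $\rho$ is constant contributes for at most one $n$. On any other component our point is algebraic. As $\lambda$ is nonconstant, there is a constant $c$, independent of the point, which bounds the logarithmic Weil heights of the values as follows:
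\[
2n\,h(\lambda)=h(f)\leq c\,(h(\lambda)+1),\qquad \log(2n)=h(\rho)\leq c\,(h(\lambda)+1).
\]
For $n\geq c$ the first inequality gives $h(\lambda)\leq1$. The second then bounds $n$.
\end{proof}

By a \emph{corner blowup} $S\to S_0$ we mean a sequence of blowups at nodes of the anticanonical cycle. The reduced preimage of the cycle is again anticanonical, and we still call it $A$. Put
\[
\partial:=A+E_0+E_1+E_2+E_3+L_1+L_2+L_3 .
\]
The pair $(S,\partial)$ arises from four general lines in $\PP^2$ by blowing up nodes. Lemmas \ref{blowup} and \ref{bott} give
\begin{equation}\label{Srigid}
H^1\big(S,\Theta_S(-\log\partial)\big)=0 .
\end{equation}

\begin{proposition}\label{surface}
Let $k_1,\dots,k_r$ be distinct nonzero integers. There are a corner blowup $S$ and $(-1)$-curves $\Gamma_1,\dots,\Gamma_r\subset S$ such that
\begin{enumerate}
\item $\partial+\Gamma_1+\dots+\Gamma_r$ is an snc divisor;
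\item $\Gamma_j$ meets $E_1$ exactly at the point $e=k_j$;
\item there are rational functions $f_j$ on $S$ such that $\divi(f_j)-\Gamma_j+L_1$ is supported on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $g_1,\dots,g_r$ with $g_j(0)=k_j$ successively by Proposition \ref{moving}. At each step $\Delta$ consists of $L_1,L_2,L_3$ and the lines already chosen. Let $\Gamma_j$ be the closure of $g_j(L)$. With Lemma \ref{action} this gives (2) and (3), and it gives (1) on $U$.

The form $\omega=d\log(u_1/u_3)\wedge d\log(u_2/u_3)$ has divisor $-A$, and $\sigma_i^*\omega=-\omega$. The divisorial valuations along which $\omega$ has a pole are exactly the components of $A$ on corner blowups. Choose $S$ so that all the valuations $g_j(A_i)$ appear on it. Then $g_j\colon S_0\dashrightarrow S$ contracts no curve, so its inverse $h_j\colon S\to S_0$ is a morphism.

The curves contracted by $h_j$ are components of $A$. As they are poles of $\omega$, they map to nodes. Hence $h_j$ is an isomorphism over a neighbourhood of $L_1$. So $\Gamma_j=h_j^{-1}(L_1)$ is a $(-1)$-curve which meets $A$ transversally in a single smooth point.

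Suppose that a curve $\Gamma'$ among the $\Gamma_i$ and $L_i$ passes through this point. By \eqref{divx}, the function $x_1\circ h_j$ is regular on $U$, and it is regular and zero at this point. So it vanishes on the complete curve $\Gamma'$, which forces $\Gamma'=\Gamma_j$. This proves (1) along $A$.
\end{proof}

\section{Rigidity of the Fermat triples}

Fix $d\geq2$ and distinct nonzero integers $k_1,\dots,k_r$ with $r\geq2$. The \emph{generalized Fermat curve} $C(d;k_1,\dots,k_r)$ is the smooth projective model of
\[
(t_1^d:\dots:t_r^d)=(e-k_1:\dots:e-k_r).
\]
By Kummer theory it is irreducible, and it is the maximal abelian cover of the $e$-line of exponent $d$ which is unramified outside the $k_j$.

\begin{proposition}\label{triple}
The curve $C(d;k_1,\dots,k_r)$ is an inner stratum of a rigid triple.
\end{proposition}

Take $S$, $\Gamma_j$ and $f_j$ from Proposition \ref{surface}. Let $W_0$ be the $\PP^1$-bundle over $S\times\PP^{r-1}$ which compactifies the total space of $\hol_S(L_1)\boxtimes\hol(-d)$. Write $z$ for the tautological section of this line bundle, $t_j$ for the coordinates on $\PP^{r-1}$, and $s$ for the section of $\hol_S(L_1)$ defining $L_1$. Then
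\[
\psi_j:=\frac{s}{z\,t_j^d},\qquad\varphi_j:=f_j\psi_j
\]
are rational functions on $W_0$.

The map $W_0\to S$ is a bundle of toric varieties under a torus $\TT$ of dimension $r$. The characters of $\TT$ correspond to the monomials $z^c\prod t_j^{n_j}$ with $\sum n_j=dc$. So the weights $\chi_j$ of the eigenfunctions $\varphi_j$ are primitive and linearly independent.

Let $B_0$ be the sum of the preimage of $A$ and the divisors $\{z=0\}$, $\{z=\infty\}$ and $\{t_j=0\}$. By principalization of monomial ideals \cite{Gow05}, we can blow up intersections of components of this boundary successively to reach a manifold $W$ on which
\[
\divi(\varphi_j)=\Gamma_j+B_j^+-B_j^-\qquad\text{for all } j.
\]
Here $B_j^+$ and $B_j^-$ are effective and \emph{disjoint}, and they are supported on the reduced preimage $B$ of $B_0$. We use the same letter for a curve on $S$ and its preimage. The action of $\TT$ lifts to $W$.

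Define effective divisors $\Phi_j$ by $\divi(\varphi_j-1)=\Phi_j-B_j^-$, and put
\[
D':=\sum_{i=0}^3E_i+\sum_{i=1}^3L_i,\qquad D:=D'+\Phi_1+\dots+\Phi_r .
\]
The logarithmic tangent bundle pulls back under our blowups. So the projection $\pi\colon W\to S$ gives an exact sequence of vector bundles
\begin{equation}\label{logseq}
0\to\Lie\TT\otimes\hol_W\to\Theta_W(-\log(B+D'))\to\pi^*\Theta_S(-\log\partial)\to0 .
\end{equation}

\begin{lemma}\label{snc}
The divisors $\Phi_j$ are smooth and $B+D$ is an snc divisor.
\end{lemma}

\begin{proof}
Let $P\in W$. We must show that local equations of the $\Phi_j$ through $P$ have linearly independent differentials in the fibre of $\Omega^1_W(\log(B+D'))$ at $P$. There are two kinds of indices $j$.

If $P\notin B_j^-$, the equation is $\varphi_j-1$. Its differential at $P$ is $d\log\varphi_j$, which restricts to $\chi_j$ on $\Lie\TT$.

If $P\in B_j^-$, the equation is $\gamma_j-\mu_j$. Here $\gamma_j$ is an equation of $\Gamma_j$ on $S$ and $\mu_j$ is an equation of $B_j^-$. In particular $\pi(P)\in\Gamma_j$. The form $d\mu_j=\mu_j\,d\log\mu_j$ vanishes in the logarithmic fibre. So the differential is $\pi^*d\gamma_j$, which is zero on $\Lie\TT$.

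The $\chi_j$ are independent. The $d\gamma_j$ of the second kind are independent in the fibre of $\Omega^1_S(\log\partial)$, because $\partial+\sum\Gamma_j$ is snc. The claim follows from \eqref{logseq}.
\end{proof}

\begin{lemma}\label{sections}
The space $H^0(W,\hol_W(B_j^-))$ is spanned by $1$ and $\varphi_j$.
\end{lemma}

\begin{proof}
This space is spanned by $\TT$-eigenfunctions. On a general fibre of $\pi$, the function $\varphi_j$ is a toric morphism to $\PP^1$ and $B_j^-$ is the pullback of $\infty$. The polytope of this divisor is the segment $[0,\chi_j]$, whose only lattice points are its ends. So an eigenfunction has the form $h$ or $h\varphi_j$ with $h\in\CC(S)$.

Let $\Xi\neq\Gamma_j$ be an irreducible curve on $S$. Since $\chi_j$ is primitive, we can write $\CC(W)=\CC(S)(\varphi_j,y_2,\dots,y_r)$. Let $\nu$ be the Gauss extension of $\ord_\Xi$ for these generators, so that $\nu(\varphi_j)=0$. Its centre is not contained in $\Gamma_j$, hence $\nu(B_j^+)=\nu(B_j^-)$. Both numbers are zero because the two divisors are disjoint. It follows that $\ord_\Xi(h)\geq0$.

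Thus $h$ has poles at most along the negative curve $\Gamma_j$, and so it is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triple}]
The variety $W$ is rational, and $B+D$ is snc by Lemma \ref{snc}.

(R1) follows from \eqref{logseq} and $K_S+A\sim0$ by taking determinants.

(R2) For a large integer $m$ consider the function
\[
(x_1x_2x_3)^m\prod_{j=1}^r\frac{(\varphi_j-1)^2}{\psi_j}.
\]
Outside $B$ its divisor is $m\divi(x_1x_2x_3)-rL_1+2\sum\Phi_j$. By \eqref{divx} this is effective with support $D$. Along a component of $B$ which dominates $S$, the function has order $-\sum_j|\ord\varphi_j|$. This is negative, since the $\chi_j$ span the character space. Every other component of $B$ maps onto a component or a node of $A$. So $x_1x_2x_3$ has a pole along it, and for large $m$ so does our function.

(R3) The complement of $B+D'$ is a $\TT$-torsor over the complement of four lines in $\PP^2$, hence affine. We obtain $W\setminus(B\cup D)$ by removing the zeros of $\prod(\varphi_j-1)$.

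(R4) By \eqref{Srigid} and \eqref{logseq}, the middle term of
\[
0\to\Theta_W(-\log(B+D))\to\Theta_W(-\log(B+D'))\to\bigoplus_j\hol_{\Phi_j}(\Phi_j)\to0
\]
has no first cohomology. By Lemma \ref{sections} and $H^1(W,\hol_W)=0$, the space $H^0(\hol_{\Phi_j}(\Phi_j))$ is spanned by the class of $\varphi_j/(\varphi_j-1)$. A vector field $\xi\in\Lie\TT$ maps to $\chi_j(\xi)$ times this class. The $\chi_j$ are independent, so the right hand map is surjective on global sections. This proves (R4).

Finally, $E_1\cap\Phi_1\cap\dots\cap\Phi_r$ is a smooth curve, since $\dim W=r+2$. Outside $B$ it is given by $zt_j^d=(f_js)|_{E_1}$ for $1\leq j\leq r$. The right hand side is a nonzero section of $\hol_{E_1}(1)$ which vanishes at $k_j$. After rescaling the $t_j$, these are the equations of $C(d;k_1,\dots,k_r)$.
\end{proof}

\section{Cyclic covers and their toric resolutions}

The remaining step is the following.

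\begin{proposition}\label{transfer}
Let $(W,B,D)$ be a rigid triple. There is a rigid Calabi--Yau manifold $X$ with the following property. For every inner stratum $Z$ of codimension $c$ and every $i$, the Hodge structure $H^i(Z,\QQ)(-c)$ is a direct summand of $H^{i+2c}(X,\QQ)$.
\end{proposition}

We first derive the results announced above. Polarizable rational Hodge structures are semisimple, so every Hodge substructure below is a direct summand.

\begin{proof}[Proof of the Main Theorem]
A M\"obius transformation over $\QQ$ moves the branch points of $C_i$ to nonzero integers. So $C_i$ is dominated by a generalized Fermat curve. The product $Z'$ of these Fermat curves is an inner stratum of a rigid triple by Proposition \ref{triple}. The cohomology of $Z$ injects into that of $Z'$, and Proposition \ref{transfer} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
1) is a special case of the Main Theorem.

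2) For $j=0$ and $j=1728$ use the curves $y^3=x(x-1)$ and $y^2=x^3-x$. Over $\PP^1\setminus\{0,1,\infty\}$ consider the two families
\[
\mathcal E_\lambda\colon y^2=4x^3-27\lambda(x+1),\qquad C_\lambda\colon y^{12}=x(x-1)^5(x-\lambda)^7 .
\]
We have $j(\mathcal E_\lambda)=1728\lambda/(\lambda-1)$, so all other rational $j$-invariants are attained at rational $\lambda$. It suffices to embed $H^1(\mathcal E_\lambda,\QQ)$ into $H^1(C_\lambda,\QQ)$.

Let $\mathbb E$ be the variation of Hodge structure $H^1(\mathcal E_\lambda,\QQ)$. The singular fibres at $0,1,\infty$ have types $II$, $I_1$, $III^*$, so the local monodromies have traces $1,2,0$.

Let $\mathbb V$ be the part of $H^1(C_\lambda,\QQ)$ on which $\mu_{12}$ acts by primitive characters. Then $\mathbb V_\CC$ is a sum of four hypergeometric local systems of rank two, with weights $\frac m{12}(1,5,7,11)$ for $m\in(\ZZ/12)^*$, see \cite{DM86}. Their local eigenvalues are roots of unity. At $0,1,\infty$ the two eigenvalues have ratio $\exp(2\pi\sqrt{-1}\,m\theta)$, with
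\[
\theta=\tfrac{1+7}{12},\qquad\tfrac{5+7}{12},\qquad\tfrac{11+7}{12}.
\]
These ratios are a primitive cube root of unity, $1$ and $-1$. After a twist by a character of finite order, each of the four systems is therefore an $\mathrm{SL}_2$-local system with traces $1,2,0$. By Fricke's classical theorem, these traces determine a single irreducible local system.

Hence $\mathbb V_\CC\simeq\mathbb E_\CC^{\oplus4}$ on a finite \'etale cover of the base, on which $\mathbb E_\CC$ is still irreducible. By the theorem of the fixed part \cite[4.1.2]{Del71}, we have $\mathbb V\simeq\mathbb E\otimes V$ on this cover, where $V=\operatorname{Hom}(\mathbb E,\mathbb V)$ is a constant rational Hodge structure of weight zero. As $\mathbb V$ has only the types $(1,0)$ and $(0,1)$, the structure $V$ is of type $(0,0)$. So $H^1(\mathcal E_\lambda,\QQ)^{\oplus4}$ embeds into $H^1(C_\lambda,\QQ)$ for every $\lambda$.
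\end{proof}

The rest of the section proves Proposition \ref{transfer}.

\medskip
\noindent{\bf The degree of the cover}

Let $\mathcal C$ be the set consisting of $1$ and the integers $a_i,b_k$ from (R2).

\begin{lemma}\label{triang}
There are arbitrarily large common multiples $n$ of the elements of $\mathcal C$ with the following property. For every finite family $(c_\alpha)_{\alpha\in I}$ in $\mathcal C$, repetitions allowed, the lattice simplex
\[
\Big\{v\in\mathbb R_{\geq0}^I\ \Big|\ \sum c_\alpha v_\alpha=n\Big\}
\]
has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
By the theorem of Knudsen, Mumford and Waterman, every lattice polytope has a dilation with a regular unimodular triangulation \cite[Chapter III]{KKMS73}. This provides $n$ for the family listing each element of $\mathcal C$ once. Omitting an index amounts to passing to a face.

Repeating an index $\alpha$ replaces the simplex $\Pi$ by
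\[
\{(v,v')\mid v\in\Pi,\ 0\leq v'\leq v_\alpha\}.
\]
We apply the chimney construction, see \cite[Section 2]{HPPS21}. Pull back the triangulation of $\Pi$, and refine it to a regular triangulation which uses all lattice points. A maximal simplex lies over a unimodular simplex of $\Pi$, and exactly two of its vertices have the same image. These two have distance one, so the simplex is unimodular.
\end{proof}

Fix such an $n$ with $n>\sum b_k$ and $n\geq5\max\mathcal C$. It matters that $n$ works for all numbers of repetitions, because the number of branch components will depend on $n$.

\medskip
\noindent{\bf The branch divisor}

Put $l_k=n/b_k$, and let $\delta_k$ be the section of $\hol_W(D_k)$ defining $D_k$. Let $Y_k\to W$ be the $\PP^{l_k-2}$-bundle
\[
w_1+\dots+w_{l_k-1}=\delta_kw_0 .
\]
Here $w_0$ is a section of the tautological class $\xi_k$, and the other homogeneous coordinates are sections of $\xi_k+D_k$. Put $H_{k,i}=\{w_i=0\}$ for $0\leq i\leq l_k-1$. Let $P=\PP^{n-2}$, equipped with $n$ hyperplanes in general position. We define
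\[
Y:=(\text{fibre product of all $Y_k$ over $W$})\times P\times P,\qquad N:=\dim Y .
\]
Let $R=\sum_{\alpha\in I}R_\alpha$ be the divisor with the following components. The table also assigns to them numbers $c_\alpha\in\mathcal C$ and $m_\alpha=n/c_\alpha$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$R_\alpha$ & preimage of $B_i$ & $H_{k,i}$ & hyperplane of a factor $P$\\
\hline
$c_\alpha$ & $a_i$ & $b_k$ & $1$\\
\hline
$m_\alpha$ & $n/a_i$ & $l_k$ & $n$\\
\hline
\end{tabular}
\end{center}

\noindent The preimage of $D$ is not part of $R$.

\begin{lemma}\label{branch} \
\begin{enumerate}
\item $R$ is an snc divisor, and $T^{p,q}(Y,R)\simeq T^{p,q}(W,B+D)$.
\item $n(K_Y+R)\sim\sum c_\alpha R_\alpha$.
\item $T^{1,1}(Y,R)=0$, and $T^{p,0}(Y,R)=0$ for $p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We form the bundles one at a time, each time replacing $D_k$ in the boundary by the $H_{k,i}$. Let $W'$ be the base at one of these steps, let $Y'\to W'$ be the bundle, and put $l=l_k$.

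At a point of $Y'$ where $w_1,\dots,w_{l-1}$ do not all vanish, the vanishing $w_i$ are independent linear forms on the fibre. Where they all vanish, we have $w_0\neq0$ and $\delta_k=0$, and their differentials span the fibre directions together with $d\delta_k$. So the new boundary is snc.

Blow up the stratum $\{w_1=\dots=w_{l-1}=0\}$ of $Y'$. The result is also the blowup of $W'\times\PP^{l-2}$ along $\{\delta_k=y_0=0\}$, where $y_1,\dots,y_{l-1}$ are the coordinates of $\PP^{l-2}$ and $y_0$ is their sum. Indeed, the latter blowup is $\{\eta y_0=\eta'\delta_k\}$, with homogeneous coordinates $(\eta:\eta')$, and it maps to $Y'$ by
\[
w_0=\eta',\qquad w_i=\eta y_i\quad(i\geq1).
\]
Equip $W'\times\PP^{l-2}$ with the old boundary and the $l$ hyperplanes $\{y_i=0\}$. The strict transform of this divisor equals the reduced preimage of the new boundary of $Y'$. By Lemmas \ref{blowup} and \ref{bott}, the groups $T^{p,q}$ do not change. By Lemma \ref{bott}, the factors $P$ do not change them either.

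2) Let $\zeta$ be the sum of the hyperplane classes of the two factors $P$. By (R1), $K_Y+R\sim\sum(\xi_k+D_k)+\zeta$. On the other hand,
\[
\sum c_\alpha R_\alpha\sim\sum a_iB_i+\sum b_k\big(l_k\xi_k+(l_k-1)D_k\big)+n\zeta .
\]
Now use (R2).

3) The first claim is (R4). By (R1),
\[
T^{p,0}(W,B+D)=H^0\big(W,\Omega_W^{\dim W-p}(\log(B+D))\otimes\hol_W(-D)\big).
\]
We use the following vanishing theorem \cite[\S6]{EV92}. Suppose that $\mathcal L^n$ has a section whose divisor has snc support $\Delta$, multiplicities smaller than $n$ and affine complement. Then $H^b(W,\Omega_W^a(\log\Delta)\otimes\mathcal L^{-1})=0$ for $a+b\neq\dim W$. It applies to $\mathcal L=\hol_W(D)$ by (R3), since $nD\sim\sum(n-b_k)D_k+\sum a_iB_i$.
\end{proof}

\noindent{\bf The singular cover $X_0$ and its resolution}

Put $\sM=\hol_Y(K_Y+R)$. Let $\pi\colon X_0\to Y$ be the normalized cyclic cover obtained by taking an $n$-th root of the section of $\sM^n$ with divisor $\sum c_\alpha R_\alpha$. Its ramification index along $R_\alpha$ is $m_\alpha$. It is totally ramified over the hyperplanes of the factors $P$, hence irreducible.

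The root is a section of $\pi^*\sM$ whose divisor is the reduced preimage $\tilde R$ of $R$. Since also $K_{X_0}+\tilde R\sim\pi^*(K_Y+R)$, we have $K_{X_0}\sim0$.

Over a point which lies exactly on the $R_\alpha$ with $\alpha\in J$, the variety $X_0$ is locally the product of a manifold with $\CC^J/G_J$, where
\begin{equation}\label{local}
G_J=\Big\{(\epsilon_\alpha)\in\prod_{\alpha\in J}\mu_{m_\alpha}\ \Big|\ \prod\epsilon_\alpha=1\Big\}\subset\mathrm{SL}(\CC^J).
\end{equation}
This is the toric variety with cone $\mathbb R^J_{\geq0}$ and lattice $\{v\in\ZZ^J\mid\sum v_\alpha/m_\alpha\in\ZZ\}$. The primitive generators of the cone span the simplex $\{\sum_{\alpha\in J}c_\alpha v_\alpha=n\}$.

All these simplices are faces of the simplex belonging to the whole index set $I$. Choose one regular unimodular triangulation of the latter by Lemma \ref{triang}. It induces compatible subdivisions of all the cones, with a common strictly convex support function. By \cite[Chapter II]{KKMS73} they define a projective toroidal modification
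\[
\rho\colon X\to X_0 .
\]
The cones are unimodular and their generators lie on the simplices. So $X$ is smooth, $\rho$ is crepant and $K_X\sim0$.

Write $Y=Y_1\times P$, splitting off one of the two factors $P$. Let $X_1\to Y_1$ and $F\to P$ be the cyclic covers of degree $n$ defined in the same way. Then
\begin{equation}\label{product}
X_0\simeq(X_1\times F)/\mu_n ,
\end{equation}
where $\mu_n$ acts antidiagonally.

\begin{lemma}\label{pi1}
The manifold $X$ is simply connected.
\end{lemma}

\begin{proof}
The variety $F$ is the quotient of the Fermat hypersurface of degree $n$ in $\PP^{n-1}$ by the group $\{(\epsilon_i)\in\mu_n^n\mid\prod\epsilon_i=1\}$. The hypersurface is simply connected and the group is generated by elements with fixed points. So $F$ is simply connected \cite{Arm68}. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol93}.

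Over a dense open subset of $Y_1$, the map $X\to Y_1$ is smooth and its fibres are resolutions of $F$. After shrinking this subset, a general point on a branch hyperplane of $P$ gives a section over it. Hence $\pi_1(X)$ is generated by loops in the section. The closure of the section is a rational variety, and a resolution of it is simply connected. So these loops are trivial in $X$.
\end{proof}

\noindent{\bf The cohomology of $X$}

By Yasuda's theorem \cite{Yas04}, a crepant resolution of a projective variety with Gorenstein quotient singularities has the same rational Hodge structures as the orbifold cohomology of that variety. By \eqref{local}, this means
\begin{equation}\label{orb}
H^i(X,\QQ)\simeq H^i(X_0,\QQ)\oplus\bigoplus_{(J,v)}H^{i-2a(v)}\big(\pi^{-1}(R_J),\QQ\big)(-a(v)).
\end{equation}
Here $\emptyset\neq J\subset I$ and $R_J=\bigcap_{\alpha\in J}R_\alpha$. The vector $v\in\ZZ^J$ satisfies $0<v_\alpha<m_\alpha$, and its age $a(v)=\sum v_\alpha/m_\alpha$ is an integer. In particular $|J|\geq2$ and $a(v)\geq1$.

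\begin{lemma}\label{untwisted}
$H^{N-1,1}(X_0)=0$, and $H^{p,0}(X_0)=0$ for $0<p<N$.
\end{lemma}

\begin{proof}
Since $X_0$ has quotient singularities, $H^{p,q}(X_0)$ is the $q$-th cohomology of the sheaf of reflexive $p$-forms \cite{Ste77}. The eigenspace decomposition of a cyclic cover \cite[Lemma 3.16]{EV92}, extended over the singular locus of $R$ by reflexivity, gives
\[
H^{p,q}(X_0)=\bigoplus_{j=0}^{n-1}H^q\big(Y,\Omega_Y^p(\log R^{(j)})\otimes\sM_j^{-1}\big),
\]
where
\[
R^{(j)}=\sum_{m_\alpha\nmid j}R_\alpha,\qquad \sM_j=\sM^j\Big(-\sum\lfloor j/m_\alpha\rfloor R_\alpha\Big).
\]

For $j=0$ the summand is $H^{p,q}(Y)$. The rational variety $Y$ has no holomorphic forms of positive degree. It has a projective space of dimension at least three as a factor, so $H^{N-1,1}(Y)=0$.

For $j=1$ the summand is $T^{N-p,q}(Y,R)$. In the bidegrees in question it vanishes by Lemma \ref{branch}.

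For $j\geq2$ we use K\"unneth's formula. By Lemma \ref{bott}, each of the two factors $P$ contributes $j-1\geq1$ to $q$. So the summand vanishes for $q\leq1$.
\end{proof}

\begin{lemma}\label{twisted}
If $|J|=2$ and $V$ is a component of $\pi^{-1}(R_J)$, then $H^{N-2,0}(V)=0$.
\end{lemma}

\begin{proof}
Suppose first that $J$ contains a hyperplane of a factor $P$. Then $\pi$ is totally ramified over $R_J$, so $V$ is isomorphic to a component of $R_J$. It has a projective space of positive dimension as a factor, and the claim follows.

Otherwise, by \eqref{product}, $V$ is the image of $V_1\times F$, where $V_1\subset X_1$ is fixed pointwise by a nontrivial subgroup of $\mu_n$. A top form on $V$ pulls back to a top form on $V_1\times F$ which is invariant under this subgroup. By Lemma \ref{bott}, the space $H^{n-2,0}(F)$ lies in the eigenspace $j=1$, on which $\mu_n$ acts faithfully. So the form is zero.
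\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
The summands of \eqref{orb} indexed by $(J,v)$ contain no classes of type $(p,0)$. By Lemmas \ref{pi1} and \ref{untwisted}, $X$ is a Calabi--Yau manifold.

Such a summand can contain classes of type $(N-1,1)$ only if $a(v)=1$ and $|J|=2$. This case is excluded by Lemma \ref{twisted}. Together with Lemma \ref{untwisted} we obtain $H^1(X,\Theta_X)\simeq H^{N-1,1}(X)=0$.

Finally, let $Z$ be a component of $D_K=\bigcap_{k\in K}D_k$, where $|K|=c$. Let $J$ consist of the divisors $H_{k,i}$ with $k\in K$ and $1\leq i\leq l_k-1$, together with one hyperplane of a factor $P$. Give $v$ the value $1$ on the former and the value $\sum_{k\in K}b_k<n$ on the latter. Then
\[
a(v)=\sum_{k\in K}\frac{l_k-1}{l_k}+\sum_{k\in K}\frac{b_k}{n}=c .
\]
The cover is totally ramified over $R_J$, so $\pi^{-1}(R_J)\simeq R_J$. This is a tower of projective bundles over $D_K$. Hence $H^i(Z,\QQ)$ is a direct summand of $H^i(R_J,\QQ)$, and \eqref{orb} gives the assertion.
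\end{proof}

\end{document}
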